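# A Short Proof of the Support Bound for the Vertices of the Integer Hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt, Jansen, and Klein bounded the support of a vertex of the integer hull by means of a concentration inequality for random vectors. We prove their theorem, with smaller constants, in a few lines. The proof gives each lattice point $y$ the weight $q^{\|y\|_1}$ and uses only a second moment, the inequality of arithmetic and geometric means, and a geometric series. It needs no tail bound, no count or volume of a ball, and no geometry of numbers. We also derive their bounds on the number of vertices and on the time to enumerate them, without proximity theorems or Lenstra's algorithm.

## 1 Introduction

Let $A\in\mathbb Z^{m\times n}$ be a non-zero matrix with largest absolute entry $\Delta$, and let $b\in\mathbb Z^m$ and $c\in\mathbb Z^n$. The subject of this paper is the integer program

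$$\min c^\top x;\qquad Ax=b;\qquad x\in\mathbb Z^n_{\ge0}.\tag{1}$$

The convex hull $\mathcal P_I$ of its feasible solutions is called the *integer hull*. A finite optimum is always attained at a vertex of $\mathcal P_I$. A bound on the number of non-zero entries of the vertices therefore yields sparse optimal solutions for all objectives at once.

Eisenbrand and Shmonin [7] used the pigeonhole principle to find solutions with at most $2m\log(4m\Delta)$ non-zero entries. Aliev et al. [2] improved this to $2m\log(2\sqrt m\Delta)$ for optimal solutions. They obtain it from a determinant bound that rests on the Bombieri–Vaaler version of Siegel's lemma [5]. Berndt, Jansen, and Klein [4] gave a probabilistic proof of a bound of the same order. Their main theorem [4, Theorem 12] states that a vertex with $s$ non-zero entries satisfies

$$s\le m\log(2e\Gamma/m+2e),\qquad \Gamma=1.12\sum_{j=1}^m\|a^{(j)}\|_2+\Big(\sum_{i=1}^s\|A_i\|_1^2\Big)^{1/2}.\tag{2}$$

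Here $a^{(j)}$ and $A_i$ are the rows and columns of $A$ restricted to the support of the vertex. Their proof applies Hoeffding's inequality, integrates the tail, applies McDiarmid's inequality, and then counts the lattice points of an $\ell_1$-ball. Berndt et al. [3] later gave a pure counting argument, but it loses the square-root cancellation behind the $\ell_2$-norms in (2). Their sharper bounds rely on [2].

All of these arguments exploit that the columns in the support have distinct subset sums. For numbers, Erdős and Moser [8] treated this condition by a second moment. Costa, Dalai, and Della Fiore [6] extended their method to vectors by comparing with a ball of the right volume, and Gu [10] used the expected $\ell_1$-norm in place of the variance. The argument closest to ours is due to Gu [11]. It bounds the expectation of a Gaussian weight from below by Fourier and Taylor estimates, and from above by a lattice sum, to get asymptotic bounds in fixed dimension.

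**Our Results.** We prove that every vertex satisfies

$$s\le m\log(2eR+e),\qquad R=\frac1m\sum_{j=1}^m\|a^{(j)}\|_2 .$$

Since $\Gamma\ge mR$, this implies (2). The idea is to weight the lattice points instead of cutting out a region that holds most of the subset sums. The weight $q^{\|y\|_1}$ is a convex function of $\|y\|_1$, so knowing the mean of this norm is enough. It also factors over the coordinates, so its total is a power of a geometric series.

The resulting comparison is a special case of Gibbs' inequality, familiar from entropy arguments such as Pippenger's for coin weighing [14], but we need no entropy theory. Our contribution is the proof, and the determinant bound of [2] remains numerically stronger. The complete proof of (2) consists of Lemma 2 and Theorem 4. We also recover the other main upper bounds of [4]:

- For $m=1$, the classical second moment argument gives $4^s\le3\|a^{(1)}\|_2^2+1$, and this is attained. In [4], the bound is $2^s\le3.51\|a^{(1)}\|_2$.
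- We obtain $s\le 2m\log(3e\sqrt m\Delta)$, where $3e<8.2$ replaces the constant $24$ of [4].
- There are at most $n^{O(m\log(2\sqrt m\Delta))}$ vertices, and they can be enumerated within this bound times a polynomial in the input length. In [4], the base of the power is $nm\log(m\Delta)$.

## 2 Preliminaries

Logarithms are to base 2. We write $\operatorname{supp}(x)=\{i\mid x_i\ne0\}$, and $A[S]$ is the submatrix of $A$ formed by the columns in $S$. Every vertex of $\mathcal P_I$ is a feasible solution of (1), because it is an extreme point of the convex hull of these solutions. The following standard fact (see [15, Chapters 8 and 16]) is needed only to pass to optimal solutions and to enumerate the vertices.

**Fact 1.** *If (1) is feasible, then $\mathcal P_I$ is a polyhedron and $\mathcal P_I=\operatorname{Conv}(V)+C$, where $V$ is its set of vertices and $C=\{r\in\mathbb R^n_{\ge0}\mid Ar=0\}$. In particular, a finite optimum of (1) is attained at a vertex.*

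Vertices enter our arguments through one well-known observation (compare [4, 7, 9]).

**Lemma 2.** *Let $v$ be a vertex of $\mathcal P_I$ with support $S$ of size $s$. If $z\in\mathbb Z^n$ satisfies $Az=0$ and $|z_i|\le v_i$ for all $i$, then $z=0$. In particular, the $2^s$ vectors $A[S]\varepsilon$ with $\varepsilon\in\{-1,1\}^s$ are distinct.*

*Proof.* Both $v+z$ and $v-z$ are feasible and have midpoint $v$, so $z=0$. If $A[S]\varepsilon=A[S]\varepsilon'$, apply this to $z=(\varepsilon-\varepsilon')/2$, extended by zeros outside $S$. ∎

## 3 The Knapsack Polytope

We begin with a single row $A=a^\top$. Here the subset sums can be sorted, and the argument of Erdős and Moser [8], in the sharp form found in Guy [12], applies directly. Theorem 4 does not depend on this section.

**Theorem 3.** *Let $v$ be a vertex of $\mathcal P_I$ with support $S$ of size $s\ge1$. Then $4^s\le3\|a[S]\|_2^2+1$, and hence $s\le\log(2\|a[S]\|_2)$.*

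*Proof.* Let $N=2^s$, and let $t_1<\dots<t_N$ be the numbers $\sum_{i\in S}\varepsilon_ia_i$ with $\varepsilon_i=\pm1$. They are distinct by Lemma 2 and have the same parity, so $t_l-t_k\ge2(l-k)$ for $k<l$. Their mean is $0$ and their variance is $\|a[S]\|_2^2$. Thus

$$\|a[S]\|_2^2=\frac1{N^2}\sum_{k<l}(t_l-t_k)^2\ge\frac4{N^2}\sum_{k<l}(l-k)^2=\frac{N^2-1}3 .$$

The second claim follows from $\|a[S]\|_2\ge1$. ∎

**A Lower Bound on the Support.** As in [4], take $a=(1,2,\dots,2^{d-1})$ and $b=2^d-1$. In a feasible solution, any entry of size at least 2 allows a binary carry, which decreases $\sum_ix_i$. So the all-ones vector is the unique minimizer of this sum, and therefore a vertex. As $3\|a\|_2^2+1=4^d$, the first inequality of Theorem 3 is tight for every $s$.

## 4 Handling General Polytopes

For $m>1$, we replace sorting by a weight that decays with the distance from the origin. The signed sums of the columns are short on average, so they carry much weight. They are also distinct, so together they weigh no more than all of $\mathbb Z^m$.

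### 4.1 Characterizing the Vertices

**Theorem 4.** *Let $v$ be a vertex of $\mathcal P_I$ with support $S$ of size $s$. Let $a^{(1)},\dots,a^{(m)}$ be the rows of $A[S]$, and let $R=\frac1m\sum_{j}\|a^{(j)}\|_2$. Then*

$$s\le m\log(2eR+e).$$

*In particular, (2) holds.*

*Proof.* We may assume $s\ge1$. Choose $\varepsilon\in\{-1,1\}^s$ uniformly at random and let $Y=A[S]\varepsilon$. By Lemma 2, $Y$ is uniformly distributed on $2^s$ points of $\mathbb Z^m$. In particular $A[S]\neq0$, so $R>0$.

**The mean norm:** Since $\mathbf E[\varepsilon_i\varepsilon_k]=0$ for $i\ne k$, we have $(\mathbf E|Y_j|)^2\le\mathbf E[Y_j^2]=\|a^{(j)}\|_2^2$. Hence $\mathbf E\|Y\|_1\le mR$.

**The mean weight:** For $0<q<1$,

$$q^{mR}\ \le\ q^{\mathbf E\|Y\|_1}\ \le\ \mathbf E\big[q^{\|Y\|_1}\big]\ \le\ 2^{-s}\sum_{y\in\mathbb Z^m}q^{\|y\|_1}\ =\ 2^{-s}\Big(\frac{1+q}{1-q}\Big)^m .$$

The second inequality is that of geometric and arithmetic means. The third holds because each $y$ has probability at most $2^{-s}$. The last sum is the $m$-th power of $\sum_{k\in\mathbb Z}q^{|k|}=\frac{1+q}{1-q}$.

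**Choose $q$:** With $q=R/(R+1)$, this reads

$$2^{s/m}\le(1+1/R)^R\,(2R+1)\le e\,(2R+1).$$

Taking logarithms gives the bound, and (2) follows from $R\le\Gamma/m$. ∎

Next we express the bound in terms of $m$ and $\Delta$ alone.

**Corollary 5.** *Let $K=3e\sqrt m\Delta$. Every vertex of $\mathcal P_I$ with support of size $s$ satisfies*

$$s\le2m\log K\qquad\text{and}\qquad s\le m\log\big(K\sqrt{2\log K}\big).$$

*If (1) has a finite optimum, then some optimal solution satisfies both bounds.*

*Proof.* Let $t=s/m$ and assume $s\ge1$. As $R\le\sqrt s\Delta$, Theorem 4 gives $2^t\le3e\sqrt s\Delta=K\sqrt t$. Using $t\le2^t$, we get $2^{t/2}\le K$, that is, $t\le2\log K$. Inserting this into $2^t\le K\sqrt t$ gives the second bound. The last statement follows from Fact 1. ∎

**A Lower Bound for General Polytopes.** Following [4], place $m$ copies of the example from Section 3 along the diagonal. The all-ones vector is again a vertex, with $s=md$ and $1\le R<2^d/\sqrt3$. Here Theorem 4 gives at most $m\log(3eR)<s+2.3m$, so it is tight up to an additive $O(m)$.

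### 4.2 Bounding and Enumerating the Integer Vertices

To count the vertices, we also need to control their non-zero entries. The next lemma applies Gomory's pigeonhole argument [9] to a basis of maximum volume. A sharper product bound was proved by Aliev et al. [1] using the geometry of numbers.

**Lemma 6.** *Let $v$ be a vertex of $\mathcal P_I$ with support $S$ of size $s\ge1$. There is a set $I\subseteq S$ such that the columns of $A[I]$ are linearly independent and*

$$\prod_{i\in S\setminus I}v_i\le s^s(\sqrt m\Delta)^m .$$

*Proof.* Let $r\ge1$ be the rank of $A[S]$. Let $B$ consist of $r$ rows of $A$ such that $B[S]$ has rank $r$. For vectors $z$ supported on $S$, the equations $Bz=0$ and $Az=0$ are equivalent.

Choose $I\subseteq S$ of size $r$ to maximize $|\det B[I]|\prod_{k\in I}v_k$, and let $J=S\setminus I$. By Cramer's rule and maximality, the columns of $B$ satisfy

$$v_iB_i=\sum_{k\in I}\lambda_{ik}v_kB_k\qquad\text{with }|\lambda_{ik}|\le1\qquad(i\in J).$$

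We claim that the vectors $B[J]x$, for $x\in\mathbb Z^J$ with $0\le x_i\le v_i/s$, are distinct modulo the lattice $B[I]\mathbb Z^r$. Otherwise, the difference of two such $x$ extends to a non-zero integral vector $z$ supported on $S$ with $Bz=0$ and $|z_i|\le v_i/s$ for $i\in J$. For $k\in I$, we then have

$$|z_k|=v_k\Big|\sum_{i\in J}\lambda_{ik}z_i/v_i\Big|\le v_k ,$$

which contradicts Lemma 2.

There are at least $\prod_{i\in J}(v_i/s)$ such vectors $x$. The lattice has index $|\det B[I]|$ in $\mathbb Z^r$, which is at most $(\sqrt m\Delta)^m$ by Hadamard's inequality. The lemma follows. ∎

**Theorem 7.** *Let $n\ge2$ and $\ell=2m\log(3e\sqrt m\Delta)$. Then $\mathcal P_I$ has at most $n^{8\ell}$ vertices. They can be enumerated in time $n^{O(\ell)}$ times a polynomial in the encoding length of $A$ and $b$.*

*Proof.* **Counting:** A vertex $v$ is determined by its support $S$, the set $I$ of Lemma 6, and the entries $(v_i)_{i\in S\setminus I}$, because the columns of $A[I]$ are independent. For $v=0$, take $S=I=\emptyset$. Corollary 5 gives $|S|\le\ell$, so there are at most $(n+1)^\ell2^\ell$ pairs $(S,I)$.

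By Lemma 6, the entries outside $I$ have product at most $M=n^{2\ell}$. For $k\le\ell$, the number of $k$-tuples of positive integers with product at most $M$ is at most

$$\sum_{u_1,\dots,u_k\ge1}\Big(\frac M{u_1\cdots u_k}\Big)^2\le2^\ell M^2 .$$

In total there are at most $(n+1)^\ell4^\ell n^{4\ell}\le n^{8\ell}$ choices.

**Enumerating:** List these choices by backtracking. For each one, solve $Ax=b$ for the entries in $I$, and keep the result if it is feasible for (1). This gives a set $W\subseteq\mathcal P_I$ of at most $n^{8\ell}$ points that contains all vertices.

By Fact 1, a point $w\in W$ is a vertex if and only if $w\notin\operatorname{Conv}(W\setminus\{w\})+C$. As in Hayes and Larman [13], we test this with one linear program for each $w$. Its size is polynomial in $|W|$ and the input length, so the time bound follows. ∎
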